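\documentclass[a4paper,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ph}{\varphi}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Dl}{\Delta}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\lin}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the two sided estimates of the nonlinear Fourier
transform for the defocusing NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

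\maketitle

\begin{abstract}
The Birkhoff map of the defocusing NLS equation on the circle was shown by
Molnar to satisfy two sided polynomial estimates in every Sobolev space of
integer order $m\ge1$. We give a short proof of this theorem. The actions are
identified with the masses which a single spectral measure assigns to the gaps
of the Zakharov-Shabat operator, and the even moments of this measure are sums
of squares. The argument needs neither perturbation theory nor trace formulae,
treats all $m$ alike, and lowers the exponents $2m$ and $4m-3$ in the remainders
to $m$.
\end{abstract}

\section{Introduction}
\label{s:intro}

This note concerns the \emph{defocusing nonlinear Schr\"odinger equation}
\[
  \ii\partial_t\psi = -\partial_x^2\psi + 2\abs{\psi}^2\psi,
  \qquad x\in\T=\R/\Z.
\]
We use the normalisations of \cite{Mo}. For $s\ge0$, the phase space $H^s_r$
consists of the pairs $\ph=(\psi,\bar\psi)$, and the model space $h^s_r$ of the
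real sequences $(x_n,y_n)_{n\in\Z}$, for which
\[
  \n{\ph}_s^2 := 2\sum_{n\in\Z}\lin{2n\pi}^{2s}\abs{\hat\psi(n)}^2,\qquad
  \n{(x,y)}_s^2 := \sum_{n\in\Z}\lin{2n\pi}^{2s}(x_n^2+y_n^2)
\]
are finite, respectively. Here $\lin{t}:=1+\abs{t}$, and $\hat\psi(n)$ is the
$n$th Fourier coefficient of $\psi$.

Gr\'ebert \& Kappeler \cite{GK} constructed a canonical diffeomorphism
\[
  \Om\colon H^0_r\to h^0_r,\qquad \ph\mapsto(x_n,y_n)_{n\in\Z},
\]
called the \emph{Birkhoff map} or nonlinear Fourier transform. In these
coordinates the NLS flow rotates each pair $(x_n,y_n)$ at constant speed, and so
preserves the \emph{actions} $I_n=(x_n^2+y_n^2)/2$. Our purpose is a simple proof
of the following result of Molnar \cite[Theorem~1]{Mo}.

\begin{theorem}
\label{main}
Let $m\ge1$ be an integer. With constants $c_m,d_m>0$ depending on $m$ alone,
every $\ph\in H^m_r$ satisfies
\begin{align*}
  \textup{(i)}\quad & \n{\Om(\ph)}_m
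   \le c_m\bigl(\n{\ph}_m+(1+\n{\ph}_1)^{2m}\n{\ph}_0\bigr),\\
  \textup{(ii)}\quad & \n{\ph}_m
   \le d_m\bigl(\n{\Om(\ph)}_m+(1+\n{\Om(\ph)}_1)^{4m-3}\n{\Om(\ph)}_0\bigr).
\end{align*}
\end{theorem}

Both estimates come from one sharper statement. We write $X\lesssim Y$ if
$X\le CY$ with $C$ depending only on $m$, and $X\asymp Y$ if
$X\lesssim Y\lesssim X$.

\begin{theorem}
\label{equiv}
For any integer $m\ge1$ and all $\ph=(\psi,\bar\psi)\in H^m_r$,
\[
  \n{\Om(\ph)}_m+\n{\Om(\ph)}_0^{m+1}
  \asymp
  \n{\ph}_m+\n{\psi}_{L^{2m+2}}^{m+1}.
\]
\end{theorem}

\emph{Remark.} As we shall see, Theorem~\ref{equiv} gives Theorem~\ref{main}
with both exponents $2m$ and $4m-3$ replaced by $m$. Since
$\n{\Om(\ph)}_s^2=2\sum_n\lin{2n\pi}^{2s}I_n$, the estimates of the actions in
\cite[Theorem~2]{Mo} follow by squaring. The further results of \cite{Mo} on
general weights and complex potentials are not considered here.

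\medskip
\emph{Outline.} For $\Im\lm>0$, the ratio $r$ of the two components of the
decaying Floquet solution of the Zakharov-Shabat system solves a Riccati
equation and satisfies $\abs{r}<1$. In terms of the powers of $r$ this equation
becomes linear,
\[
  (2\lm-A)(r,r^2,r^3,\dotsc)=\xi,\qquad \xi:=(\psi,0,0,\dotsc),
\]
with a tridiagonal self-adjoint operator $A$. Let $\mu$ be the spectral measure
of $A/2$ for the vector $\xi$, and let $G_n$ be the $n$th spectral gap. From the
equation above we read off that $\mu$ is carried by the gaps and that
\[
  \mu(G_n)=I_n,\qquad
  \abs{t-n\pi}\le2\n{\psi}_{L^1}\quad\text{for } t\in G_n,
\]
for every $n\in\Z$. Hence $\sum_n(2n\pi)^{2m}I_n$ may be compared with
$\int(2t)^{2m}\,\dd\mu=\n{A^m\xi}^2$. The first component of $A^m\xi$ is
$\ii^m\psi^{(m)}$ up to nonlinear terms, the $(m+1)$th is $\psi^{m+1}$, and
everything else is controlled by interpolation between these two.

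\medskip
\emph{Related results.} Estimates for $m=1$ are due to Korotyaev \cite{Ko}, who
used conformal mappings, and the lack of estimates for $m\ge2$ was pointed out
in \cite{KK}. The only earlier proof of Theorem~\ref{main} known to us is that
of \cite{Mo}. It localises the eigenvalues above an $H^1$-dependent threshold by
a Lyapunov-Schmidt reduction, invokes the trace formulae of the NLS hierarchy
\cite{MV,GK}, and controls the threshold by a separate contour integral argument
for finite gap potentials. None of these three steps occurs below. What we
retain from \cite{Mo} is the plan of comparing weighted sums of actions with
polynomial conserved quantities, and of estimating the latter by
Gagliardo-Nirenberg inequalities \cite{Ni}. Kappeler, Schaad \& Topalov
\cite{KST} proved that the nonlinear part of $\Om$ is one smoothing, and rely on
\cite{Mo} for the boundedness of $\Om^{-1}$.

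The self-adjoint linearisation of the Riccati equation by the powers of its
solution appears in the work of Klaus \cite[Section~6]{Kl} on global well
posedness in $M^{\infty,1}(\R)$, and we claim no priority for it. Our
contribution is its application to the periodic actions. The function $k$ of
section~\ref{s:lin} is the quasimomentum, which goes back to Marchenko \&
Ostrovskii \cite{MO} -- see \cite{KK} for the present operator. Its expression
as the mean of a solution of a Riccati equation follows Johnson \& Moser
\cite{JM}. That the integrals of NLS are moments of a positive measure is also
known -- see e.g.\ \cite{Va}. For the Benjamin-Ono equation, a spectral measure
of the Lax operator itself plays a similar role \cite{GeK}. We prove all that we
use of these ideas.

\medskip
\emph{Organisation of the paper.} Section~\ref{s:setup} states the two facts
taken from the literature. The operator $A$ is introduced in
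section~\ref{s:lin}. In section~\ref{s:loc} we determine $\mu$ and locate the
gaps, and in section~\ref{s:est} we estimate the moments of $\mu$ and prove both
theorems.

\section{Setup}
\label{s:setup}

From now on $\ph=(\psi,\bar\psi)\in H^1_r$, so $\psi$ is continuous. The
eigenvalue equation of the Zakharov-Shabat operator
\[
  L(\ph)=\begin{pmatrix}\ii&0\\0&-\ii\end{pmatrix}\frac{\dd}{\dd x}
        +\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix}
\]
is the system
\begin{equation}
  \label{zs}
  f_1'=-\ii\lm f_1+\ii\psi f_2,\qquad f_2'=\ii\lm f_2-\ii\bar\psi f_1.
\end{equation}
Its monodromy matrix, which maps $f(0)$ to $f(1)$, has determinant one. The
trace of this matrix is the \emph{discriminant} $\Dl(\lm)$, an entire function
which is real on $\R$.

The first fact we quote is the band structure given by Floquet theory -- see
\cite{GK} or \cite[Section~1]{KK}. The zeros of $\Dl^2-4$, listed with
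multiplicities, form a real sequence
\begin{equation}
  \label{floquet}
  \dotsb<\lm_n^-\le\lm_n^+<\lm_{n+1}^-\le\lm_{n+1}^+<\dotsb,\qquad
  \lim_{\abs{n}\to\infty}(\lm_n^\pm-n\pi)=0.
\end{equation}
On the \emph{gap} $G_n:=[\lm_n^-,\lm_n^+]$ one has $(-1)^n\Dl\ge2$, and
$\abs{\Dl}<2$ at all real points outside the gaps. We put
$v:=\cosh^{-1}(\abs{\Dl}/2)\ge0$ on the gaps, and $v:=0$ elsewhere on $\R$.

The second fact is the formula by which the actions are defined in the
construction of $\Om$ \cite[Section~13]{GK},
\[
  \frac{x_n^2+y_n^2}{2}=I_n
  =\frac1\pi\int_{\Gamma_n}\frac{\lm\Dl'(\lm)}{\sqrt{\Dl^2(\lm)-4}}\,\dd\lm.
\]
Here $\Gamma_n$ is a circuit close to and around $G_n$, and the root is analytic
near $G_n$ except on $G_n$ itself, with the sign for which $I_n\ge0$. We use it
in the well known real form
\begin{equation}
  \label{action}
  I_n=\frac2\pi\int_{G_n}v(t)\,\dd t.
\end{equation}
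Indeed, on the two sides of an open gap the integrand has the opposite boundary
values $\pm tv'(t)$. Shrinking $\Gamma_n$ to $G_n$ and integrating by parts,
with $v(\lm_n^\pm)=0$, gives \eqref{action}. If $G_n$ is a point, the
singularity is removable and both sides vanish.

\section{Linearising the Riccati Equation}
\label{s:lin}

Let $\C_+$ denote the open upper half plane.

\begin{lemma}
\label{riccati}
For each $\lm\in\C_+$ there is a function $r\in C^1(\T)$ with $\max\abs{r}<1$
such that
\[
  2\lm r=\ii r'+\psi+\bar\psi r^2,\qquad
  \Dl(\lm)=2\cos\Bigl(\lm-\int_\T\bar\psi r\,\dd x\Bigr).
\]
\end{lemma}

\begin{proof}
The monodromy matrix has eigenvalues $\rho$ and $\rho^{-1}$ with
$\abs{\rho}\le1$. Hence \eqref{zs} has a nowhere vanishing solution $f$ with
$f(x+1)=\rho f(x)$. By \eqref{zs}, the function $Q=\abs{f_2}^2-\abs{f_1}^2$
satisfies
\[
  Q'=-2(\Im\lm)(\abs{f_1}^2+\abs{f_2}^2)<0.
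\]
Thus $(1-\abs{\rho}^2)Q(x)=Q(x)-Q(x+1)>0$, which forces $Q(x)>0$ for all $x$.
Consequently $r:=f_1/f_2$ is a $1$-periodic $C^1$-function with $\abs{r}<1$.
Again by \eqref{zs},
\[
  r'=-2\ii\lm r+\ii\psi+\ii\bar\psi r^2,\qquad
  f_2'=\ii(\lm-\bar\psi r)f_2.
\]
The first equation is the claimed Riccati equation. The second gives
$\rho=\exp\bigl(\ii\lm-\ii\int_\T\bar\psi r\,\dd x\bigr)$, and
$\Dl(\lm)=\rho+\rho^{-1}$.
\end{proof}

Multiplying the Riccati equation by $r^{j-1}$ we get
\begin{equation}
  \label{powers}
  2\lm r^j=\frac{\ii}{j}(r^j)'+\psi r^{j-1}+\bar\psi r^{j+1},\qquad j\ge1.
\end{equation}
Accordingly -- cf.\ \cite{Kl} -- we define on the Hilbert space
$\Hs:=\bigoplus_{j\ge1}L^2(\T)$ the operator
\begin{equation}
  \label{A}
  (Ag)_j:=\frac{\ii}{j}g_j'+\psi g_{j-1}+\bar\psi g_{j+1},
  \qquad j\ge1,\quad g_0:=0.
\end{equation}
Its domain consists of all $g\in\Hs$ with $g_j\in H^1(\T)$ and
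$\sum_j\n{g_j'/j}_{L^2}^2<\infty$. The first term in \eqref{A} is an orthogonal
sum of self-adjoint operators, and the other two are bounded and adjoint to each
other. Hence $A$ is self-adjoint.

Let $\mu$ be the spectral measure of $A/2$ for the vector
$\xi=(\psi,0,0,\dotsc)$. By the spectral theorem,
\begin{equation}
  \label{moments}
  \mu(\R)=\n{\psi}_{L^2}^2,\qquad
  \int_\R(2t)^{2m}\,\dd\mu(t)=\n{A^m\xi}_\Hs^2,
\end{equation}
the latter whenever $\xi$ is in the domain of $A^m$. For $\lm\in\C_+$ we set
\[
  k(\lm):=\lm+\bigl((A-2\lm)^{-1}\xi,\xi\bigr)_\Hs
         =\lm+\frac12\int_\R\frac{\dd\mu(t)}{t-\lm}.
\]
This function is analytic and has positive imaginary part.

\begin{lemma}
\label{k-prop}
The function $k$ extends continuously to $\C_+\cup\R$, where it satisfies
\[
  2\cos k(\lm)=\Dl(\lm),\qquad \abs{k(\lm)-\lm}\le\n{\psi}_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $\lm\in\C_+$ and let $r$ be as in Lemma~\ref{riccati}. Both $r^j$ and
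$(r^j)'/j=r^{j-1}r'$ decay geometrically in $j$, so $R=(r^j)_{j\ge1}$ is in the
domain of $A$. Now \eqref{powers} reads $(A-2\lm)R=-\xi$. Therefore
\[
  k(\lm)=\lm-(R,\xi)_\Hs=\lm-\int_\T\bar\psi r\,\dd x,
\]
and Lemma~\ref{riccati} gives both relations on $\C_+$.

For real $t$, consider the closures of the images under $k$ of the half discs
$\{\lm\in\C_+:\abs{\lm-t}<\ep\}$, $\ep>0$. They are nested, compact, and
connected, so their intersection is nonempty and connected. As it lies in the
discrete set $\{z:2\cos z=\Dl(t)\}$, it is a single point. Thus $k$ has a limit
at every real point, and these limits define the continuous extension.
\end{proof}

\section{Localising the Spectral Measure}
\label{s:loc}

On the real line, the imaginary part of $k$ determines $\mu$, and its real part
locates the gaps.

\begin{proposition}
\label{loc}
For every $\ph\in H^1_r$ the following holds.
\begin{itemize}
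\item[\textup{(i)}] The measure $\mu$ is carried by the gaps, and
$\mu(G_n)=I_n$ for all $n\in\Z$.
\item[\textup{(ii)}] $\abs{t-n\pi}\le2\n{\psi}_{L^1}$ for all $n\in\Z$ and
$t\in G_n$.
\end{itemize}
\end{proposition}

\begin{proof}
Solving $2\cos k(t)=\Dl(t)$ for real $t$, with $\Im k(t)\ge0$, we find
\begin{equation}
  \label{bv}
  k(t)\in\pi\Z+\ii v(t)\ \text{ on the gaps},\qquad
  k(t)\in\R\setminus\pi\Z\ \text{ elsewhere}.
\end{equation}

(i): By the definition of $k$, the Poisson integral of $\mu$ is
\[
  \frac1\pi\int_\R\frac{\ep\,\dd\mu(s)}{(s-t)^2+\ep^2}
  =\frac2\pi\bigl(\Im k(t+\ii\ep)-\ep\bigr).
\]
As $\ep\downarrow0$, the left hand side tends to $\mu$ in the sense of
distributions. The right hand side tends to $2v/\pi$ locally uniformly, by
Lemma~\ref{k-prop} and \eqref{bv}. Hence $\dd\mu=(2/\pi)v\,\dd t$, and the claim
follows from \eqref{action}.

(ii): By \eqref{bv} and continuity, $\Re k$ has a constant value $\nu_n\pi$ on
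$G_n$, with $\nu_n\in\Z$. Lemma~\ref{k-prop} gives
\begin{equation}
  \label{nu}
  \abs{t-\nu_n\pi}\le\n{\psi}_{L^1},\qquad t\in G_n.
\end{equation}
Between $G_n$ and $G_{n+1}$ the function $\Re k$ avoids $\pi\Z$, so
$\nu_{n+1}\le\nu_n+1$. The sequence $(\nu_n-n)\pi$ is therefore nonincreasing,
and lies between its limits for $n\to\pm\infty$. By \eqref{floquet} and
\eqref{nu}, both limits have modulus at most $\n{\psi}_{L^1}$. Thus
$\abs{\nu_n\pi-n\pi}\le\n{\psi}_{L^1}$ for every $n$, and adding \eqref{nu}
proves the claim.
\end{proof}

In particular, (i) and \eqref{moments} reprove Parseval's identity
\begin{equation}
  \label{parseval}
  \n{\Om(\ph)}_0^2=2\mu(\R)=2\n{\psi}_{L^2}^2=\n{\ph}_0^2.
\end{equation}

\section{Estimating the Moments}
\label{s:est}

It remains to estimate $\n{A^m\xi}_\Hs$. The pattern is visible in
\[
  A\xi=(\ii\psi',\,\psi^2,\,0,\dotsc),\qquad
  A^2\xi=(-\psi''+\abs{\psi}^2\psi,\,2\ii\psi\psi',\,\psi^3,\,0,\dotsc).
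\]
Fix $m\ge1$ and $\ph\in H^m_r$, and abbreviate
\[
  X:=\n{\psi^{(m)}}_{L^2},\qquad
  Y:=\n{\psi^{m+1}}_{L^2}=\n{\psi}_{L^{2m+2}}^{m+1}.
\]
By a \emph{monomial} we mean a product $\psi^{(a_1)}\dotsm\psi^{(a_p)}$ in which
any of the factors may be conjugated. Its \emph{degree} is $p$, and its
\emph{weight} is $\sum_i(a_i+1)$. The next lemma is a standard consequence of
the Gagliardo-Nirenberg inequality, whose short proof we include.

\begin{lemma}
\label{gn}
Every monomial $P$ of weight $m+1$ and degree $p$ satisfies
\[
  \n{P}_{L^2}\lesssim X^{1-\theta}Y^{\theta},\qquad \theta=(p-1)/m.
\]
\end{lemma}

\begin{proof}
For $0\le a\le m$ let $q_a=(2m+2)/(a+1)$ and $N_a=\n{\psi^{(a)}}_{L^{q_a}}$, so
that $N_m=X$ and $N_0^{m+1}=Y$. Suppose $0<a<m$, and write $g=\psi^{(a-1)}$ and
$q=q_a\in(2,m+1]$. Integration by parts and H\"older's inequality, with
$1/q_{a-1}+1/q_{a+1}=2/q$, give
\[
  N_a^q=\int_\T\abs{g'}^q\,\dd x
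  \le(q-1)\int_\T\abs{g}\abs{g'}^{q-2}\abs{g''}\,\dd x
  \le mN_{a-1}N_a^{q-2}N_{a+1}.
\]
Unless $\psi$ is constant, all $N_a$ are positive. Then
$N_a^2\le mN_{a-1}N_{a+1}$, which says that $m^{a^2/2}N_a$ is log-convex in $a$.
Hence
\[
  N_a\lesssim N_0^{1-a/m}N_m^{a/m},\qquad 0\le a\le m,
\]
and for constant $\psi$ this is trivial. Since $P$ has weight $m+1$, we have
$\sum_i1/q_{a_i}=1/2$ and $\sum_ia_i/m=1-\theta$. By H\"older's inequality,
\[
  \n{P}_{L^2}\le N_{a_1}\dotsm N_{a_p}
  \lesssim N_m^{1-\theta}N_0^{p-1+\theta}=X^{1-\theta}Y^\theta.\qedhere
\]
\end{proof}

\begin{proposition}
\label{coercive}
If $\ph\in H^m_r$, then $\xi$ is in the domain of $A^m$, and
\[
  \n{A^m\xi}_\Hs\asymp X+Y.
\]
\end{proposition}

\begin{proof}
We claim that for $0\le l\le m$ the vector $A^l\xi$ is defined, and that
\begin{itemize}
\item[(a)] its $(l+1)$th component is $\psi^{l+1}$, and all later ones vanish,
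\item[(b)] each component of $A^l\xi-(\ii^l\psi^{(l)},0,0,\dotsc)$ is a linear
combination, with coefficients independent of $\psi$, of monomials of weight
$l+1$ and degree at least two.
\end{itemize}
This is clear for $l=0$. If it holds for some $l<m$, then the finitely many
nonzero components of $A^l\xi$ involve derivatives of order at most $m-1$. They
belong to the algebra $H^1(\T)$, so $A$ may be applied once more. Each of the
three operations in \eqref{A} raises the weight by one, differentiation
preserves the degree, and the two multiplications raise it. This gives (b) for
$l+1$, and (a) is immediate from \eqref{A}.

Now take $l=m$. By (a) we have $Y\le\n{A^m\xi}_\Hs$. For the monomials in (b),
Lemma~\ref{gn} applies with $0<\theta\le1$, so by Young's inequality their norms
are at most $\ep X+C_{\ep,m}Y$ for any $\ep>0$. Choosing $\ep$ small in terms of
$m$, we obtain
\[
  \bigl|\,\n{A^m\xi}_\Hs-X\,\bigr|\le\tfrac12X+C_mY.
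\]
Thus $\n{A^m\xi}_\Hs\lesssim X+Y$, and
$X\lesssim\n{A^m\xi}_\Hs+Y\le2\n{A^m\xi}_\Hs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
Let $b=\n{\psi}_{L^2}$. As $\T$ has measure one, $\n{\psi}_{L^1}\le b$ and
$b^{m+1}\le Y$. By Proposition~\ref{loc}~(ii),
\[
  \lin{2n\pi}^{2m}+b^{2m}\asymp1+(2t)^{2m}+b^{2m},\qquad n\in\Z,\quad t\in G_n.
\]
Integrate over $G_n$ with respect to $\mu$ and sum over $n$. By
Proposition~\ref{loc}~(i) and \eqref{moments}, the result is
\[
  \tfrac12\n{\Om(\ph)}_m^2+b^{2m+2}\asymp b^2+\n{A^m\xi}_\Hs^2+b^{2m+2}.
\]
By Proposition~\ref{coercive}, the right hand side is comparable to
$b^2+X^2+Y^2$, hence to $\n{\ph}_m^2+Y^2$. Since $\n{\Om(\ph)}_0=\sqrt2\,b$ by
\eqref{parseval}, taking square roots finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i): As $\sum_n\lin{2n\pi}^{-2}\le2$, the Cauchy-Schwarz inequality gives
$\n{\psi}_{L^\infty}\le\n{\ph}_1$. By Theorem~\ref{equiv},
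\[
  \n{\Om(\ph)}_m\lesssim\n{\ph}_m+\n{\psi}_{L^\infty}^m\n{\psi}_{L^2}
  \le\n{\ph}_m+\n{\ph}_1^m\n{\ph}_0,
\]
and $\n{\ph}_1^m\le(1+\n{\ph}_1)^{2m}$.

(ii): Theorem~\ref{equiv} also gives
\[
  \n{\ph}_m\lesssim\n{\Om(\ph)}_m+\n{\Om(\ph)}_0^m\n{\Om(\ph)}_0,
\]
and $\n{\Om(\ph)}_0^m\le(1+\n{\Om(\ph)}_1)^{4m-3}$, because $m\le4m-3$ for all
$m\ge1$.
\end{proof}

\bigskip
\footnotesize

\textit{MSC 2020:} 35Q55, secondary 37K10, 34L40.
\par
\textit{Keywords:} Birkhoff map, action variables, Riccati equation, spectral
measure.

\end{document}
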